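# The maximum Ramsey number of a generalised hedgehog

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen, Boyadzhiyska and Pavez-Signé showed that the largest two-colour Ramsey number of an $n$-vertex generalised hedgehog lies between $cn^{3/2}/\log n$ and $Cn^{3/2}$, and asked for the gap to be closed. We prove that it is $\Theta(n^{3/2}/\log n)$. The main tool is a packing theorem for graphs without large cliques, whose dependence on the clique number is linear.

## 1. Introduction

For 3-graphs $H,H'$, let $R(H,H')$ be the least $N$ such that every red/blue colouring of the triples of an $N$-set contains a blue $H$ or a red $H'$. Write $R(H)=R(H,H)$.

A *generalised hedgehog* is a 3-graph whose vertices are divided into a *body* and a set of *spikes*. Each edge consists of one spike and two body vertices, called the *base* of that spike, and each spike lies in exactly one edge. The *body graph* is the graph on the body whose edges are the bases. In the *standard hedgehog* $S_n$, which has $n$ vertices, every pair of body vertices is the base of exactly one spike.

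### Previous results

Generalised hedgehogs are 1-degenerate, so they are test cases for the hypergraph Burr–Erdős problem. Conlon, Fox and Rödl [3] proved $R(S_n)=O(n^{3/2})$, and Fox and Li [4] improved this to $O(n\log n)$. The best bounds I know for generalised hedgehogs are due to Allen, Boyadzhiyska and Pavez-Signé [2]. For large $n$ they proved:

* there is an $n$-vertex generalised hedgehog $H^*$ with $R(H^*)\ge cn^{3/2}/\log n$;
* all $n$-vertex generalised hedgehogs $H,H'$ satisfy $R(H,H')\le Cn^{3/2}$.

They asked for the logarithmic gap to be closed, even just for hedgehogs of the type $H^*$.

### New results

We close the gap for the whole class.

**Theorem 1.** *There is an absolute constant $C$ such that, for all large $n$ and all generalised hedgehogs $H,H'$ with at most $n$ vertices,*
$$R(H,H')\le C\,\frac{n^{3/2}}{\log n}.$$

Together with the lower bound of [2], this shows that the maximum Ramsey number of an $n$-vertex generalised hedgehog is $\Theta(n^{3/2}/\log n)$, and that $R(H^*)$ has this order. We do not decide whether other 1-degenerate 3-graphs have larger Ramsey numbers.

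We deduce Theorem 1 from the following packing theorem. Here $\Delta(\Gamma)$ is the maximum degree and $\omega(\Gamma)$ is the clique number.

**Theorem 2.** *There is an absolute constant $C_1$ such that the following holds for all large $n$. Let $\Gamma$ be a graph with at least $C_1n^{3/2}/\log n$ vertices and*
$$\Delta(\Gamma)\cdot\min\{\omega(\Gamma),\log n\}\le 2n .$$
*Then the complement of $\Gamma$ contains every graph with at most $n$ vertices and at most $n$ edges.*

### Method and credit

The suggestion that cliques among the pairs of small codegree should matter is in the concluding remarks of [2].

When the graph to be embedded is a clique, Theorem 2 bounds the independence number of $\Gamma$. The bounds of Shearer [8] and Molloy [5] lose a $\log\log$ factor here. For each fixed forbidden clique $K_r$, that factor was recently removed in two OpenAI preprints, for independent sets [6] and for correspondence colouring [7]. Those theorems have unspecified constants depending on $r$. We need linear dependence on a clique number that may be as large as $\log n$, and we must embed an arbitrary graph.

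Sections 2 and 3 build on the method of [6]. From it we take the optimisation of an entropy-and-edge functional (attributed there to Davies), the bound on edges between two sets, the growing sets $B_i(u)$, and the splitting of vertices to bound triangles. Vertex prices are used in [7]. Passing to neighbourhoods to find a sparse set goes back to [1]. The new ingredients are:

* a priced triangle inequality, proved by ball growing and applied with a constant independent of the clique number;
* an exponential potential that embeds every vertex of an arbitrary graph;
* the reduction from hedgehogs to Theorem 2.

The proofs of Theorems 1 and 2 are self-contained.

**Notation.** Logarithms are natural. We write $G(a)$ for the neighbourhood of $a$ in a graph $G$, and $x\vee y=\max\{x,y\}$. A function on vertices is extended to sets by summation.

## 2. A priced triangle inequality

Let $G$ be a finite graph in which each vertex $a$ has a *weight* $w_a>0$ and a *price* $\pi_a>0$. Put $\tilde w(A)=\sum_{a\in A}\pi_aw_a$. For vertices, edges and triangles define
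$$m(a)=\pi_aw_a,\qquad m(ab)=(\pi_a\vee\pi_b)w_aw_b,\qquad m(abc)=(\pi_a\vee\pi_b\vee\pi_c)w_aw_bw_c .$$
Let $M_1,M_2,M_3$ be the sums of $m$ over all vertices, edges and triangles, respectively.

For $\sigma>0$ put $w^\sigma(a)=w_a\max\{1,\pi_a/\sigma\}$. For vertex sets $A,B$, not necessarily disjoint, put
$$d(a,B)=w^{\pi_a}(G(a)\cap B),\qquad e(A,B)=\sum_{a\in A}\sum_{b\in G(a)\cap B}m(ab)=\sum_{a\in A}m(a)\,d(a,B).$$
Write $d(a)=d(a,V(G))$. Call $G$ *$C$-sparse* if, for every $R\ge2$ and all $A,B$ with $w(A),w(B)\le R$,
$$e(A,B)\le C\big(\tilde w(A)\log R+\tilde w(B)/R\big).\tag{1}$$

**Proposition 3.** *For every $C\ge1$ there is $C'\ge1$ such that every $C$-sparse graph satisfies $M_3\le C'M_2$.*

**Proof.** We use two elementary facts. First,
$$w^\sigma(a)\,w^{\sigma\vee\pi_a}(b)=w_aw_b\,(\sigma\vee\pi_a\vee\pi_b)/\sigma\quad\text{is symmetric in }a,b.\tag{2}$$
Second,
$$w^\sigma\le\Lambda w^{\sigma'}\quad\text{whenever }\Lambda\ge1\text{ and }\sigma'\le\Lambda\sigma.\tag{3}$$

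The *link* of $v$ is the graph induced on $G(v)$. Give its vertices the masses $p_v(a)=m(va)/m(v)=w^{\pi_v}(a)$, which sum to $d(v)$. Give its edges the masses
$$p_v(ab)=\frac{m(vab)}{m(v)}=p_v(a)\,w^{\pi_v\vee\pi_a}(b)=\frac{p_v(a)p_v(b)}{\max\{1,\min(\pi_a,\pi_b)/\pi_v\}}.\tag{4}$$
Their sum $t(v)$ is at most $d(v)^2/2$. Also
$$\sum_vm(v)d(v)=2M_2,\qquad \sum_vm(v)t(v)=3M_3.$$

For $L\ge1$, let $\tau(L)$ be the least $\tau\ge1$ such that $M_3\le\tau M_2$ in every $C$-sparse graph with $\max_v d(v)\le L$. The formulas above give $\tau(L)\le L$. We shall prove that, for all $L\ge L_0(C)$,
$$\tau(L)\le\frac{\tau(\sqrt L)}{1-L^{-1/5}}.\tag{5}$$
Iterating (5) gives $\tau(L)\le L_0\prod_{i\ge0}\big(1-L_0^{-2^i/5}\big)^{-1}<\infty$ for all $L$, which proves the proposition.

So let $L$ be large, and let $G$ be $C$-sparse with $\max_v d(v)\le L$. We may assume $M_3>M_2$. Deleting a vertex with $d(v)<1$ reduces $M_2$ by at least as much as it reduces $M_3$, so it does not decrease $M_3/M_2$. We may therefore assume $d(v)\ge1$ for all $v$. Then $M_1\le2M_2$.

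**Step 1: growing sets.** Put $j=\lceil L^{1/4}\rceil$ and $R_0=L(1+L^7)^j$. For each vertex $u$, define $B_0(u)=G(u)$ and
$$B_{i+1}(u)=B_i(u)\cup\{z:\ w^{\pi_u\vee\pi_z}(G(z)\cap B_i(u))\ge L^{-6}\}.$$
Write $\sigma=\pi_u$ and $B_i=B_i(u)$. By (2) and (3),
$$L^{-6}w^\sigma(B_{i+1}\setminus B_i)\le\sum_zw^\sigma(z)\,w^{\sigma\vee\pi_z}(G(z)\cap B_i)=\sum_{a\in B_i}w^\sigma(a)\,w^{\sigma\vee\pi_a}(G(a))\le Lw^\sigma(B_i).$$
Since $w^\sigma(B_0)=d(u)\le L$, we get $w^\sigma(B_j)\le R_0$. Hence $w(B_j)\le R_0$ and $\tilde w(B_j)\le\pi_uR_0$.

Let $A(u)=\{v\in G(u):d(v,B_j(u))>\sqrt L\}$, so $w(A(u))\le L$. Applying (1) with $R=R_0^2$ gives
$$\sqrt L\,\tilde w(A(u))\le 2C\,\tilde w(A(u))\log R_0+C\pi_u/R_0.$$
As $\log R_0=O(L^{1/4}\log L)$, it follows that $\tilde w(A(u))\le\pi_u/R_0$.

Call $u\in G(v)$ *bad for $v$* if $\pi_u\le L^2\pi_v$ and $v\in A(u)$. Let $b(v)$ be the $p_v$-mass of the vertices that are bad for $v$. Then
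$$\sum_vm(v)b(v)\le L^2\sum_uw_u\tilde w(A(u))\le L^2M_1/R_0\le M_2/L^2.\tag{6}$$

**Step 2: cutting each link into light pieces.** Fix $v$ and write $p=p_v$. We construct disjoint subsets of $G(v)$, called *pieces*, each of $p$-mass at most $\sqrt L$.

Start with the set $U$ of neighbours of $v$ that are not bad for $v$. For the current set $U$ and for $S\subseteq U$, put
$$\operatorname{vol}(S)=\sum_{a\in S}\sum_{b\in G(a)\cap U}p(ab).$$
Repeat the following until $U$ is empty.

If some $a\in U$ has $\operatorname{vol}(\{a\})\le p(a)/L$, discard $a$ from $U$.

Otherwise, some $u\in U$ has $\pi_u\le L^2\pi_v$. Indeed, if there were none, (4) would give $\operatorname{vol}(\{a\})\le p(a)p(U)/L^2\le p(a)/L$ for all $a\in U$. Put $S_i=U\cap B_i(u)$. Since $u$ is not bad for $v$, we have $p(S_j)\le\sqrt L$. Also $p(S_0)\ge\operatorname{vol}(\{u\})/p(u)>1/L$, and so
$$L^{-2}<\operatorname{vol}(S_0)\le\operatorname{vol}(S_j)\le L^2.$$
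Choose $i<j$ with $\operatorname{vol}(S_{i+1})\le L^{4/j}\operatorname{vol}(S_i)$. For $z\in U\setminus S_{i+1}$, (4) and (3) show that the link edges from $z$ to $S_i$ have mass
$$p(z)\,w^{\pi_v\vee\pi_z}(G(z)\cap S_i)\le L^2p(z)\,w^{\pi_u\vee\pi_z}(G(z)\cap B_i(u))<L^{-4}p(z).$$
The sum over all such $z$ is at most $L^{-3}\le\operatorname{vol}(S_i)/L$. The edges from $S_{i+1}\setminus S_i$ to $S_i$ have mass at most $\operatorname{vol}(S_{i+1})-\operatorname{vol}(S_i)$. So the edges between $S_i$ and $U\setminus S_i$ have mass at most $\varepsilon\operatorname{vol}(S_i)$, where
$$\varepsilon=L^{4/j}-1+1/L=O(L^{-1/4}\log L).$$
Declare the nonempty set $S_i$ to be a piece, and remove it from $U$.

The volumes of the pieces, each measured when it is removed, sum to at most $2t(v)$. Hence the link edges that do not lie inside a piece have mass at most $Lb(v)+d(v)/L+2\varepsilon t(v)$.

Call a triangle *intact* if, for each of its vertices $v$, the other two lie in a common piece of the link of $v$. Multiply the last bound by $m(v)$, sum over $v$, and use (6). The triangles that are not intact have total $m$-value at most
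$$3M_2/L+6\varepsilon M_3\le L^{-1/5}M_3 .$$

**Step 3: splitting.** Form a graph $G'$ whose vertices are the pairs $(v,S)$ with $S$ a piece of the link of $v$. Give $(v,S)$ the weight and price of $v$. Join $(v,S)$ to $(a,T)$ when $a\in S$ and $v\in T$.

The projection $G'\to G$ is injective on ordered adjacent pairs. So projecting two vertex sets does not decrease the left side of (1). It also does not increase their $w$- or $\tilde w$-values. Thus $G'$ is $C$-sparse and $M_2(G')\le M_2$. In $G'$ we have $d((v,S))\le p_v(S)\le\sqrt L$, and every intact triangle lifts to a triangle of $G'$. Therefore
$$(1-L^{-1/5})M_3\le M_3(G')\le\tau(\sqrt L)M_2,$$
which proves (5). ∎

## 3. Embedding one vertex

Throughout this section $N$ is large, and $\Gamma$ is a graph on an $N$-set $V$ with
$$\Delta(\Gamma)\le N^{0.67},\qquad s:=\omega(\Gamma)\le\log N.$$
Let $F$ be a graph on a nonempty set $X$ with $|X|\le N^{0.34}$.

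The *conflict graph* $G$ has vertex set $X\times V$, with $(x,u)$ adjacent to $(y,v)$ when $xy\in E(F)$ and $uv\in E(\Gamma)$. Its clique number is at most $s$, and the *parts* $V_x=\{x\}\times V$ are independent.

Put $\rho=N^{-0.99}$ and $h(t)=t\log(t/\rho)-t$, with $h(0)=0$. The function $h$ is convex and has minimum $-\rho$. For $w:X\times V\to[0,\infty)$, define
$$\phi_x(w)=\sum_{a\in V_x}\big(h(w_a)+s\,w_a\,w(G(a))\big),\qquad \Psi_F(w)=\sum_{x\in X}e^{\phi_x(w)}.$$
The support of $w$ will record which images are still allowed for each vertex of $F$.

**Proposition 4.** *There is an absolute constant $K\ge1$ with the following property. Suppose $\Psi_F(w^0)\le N^{-K}$. Then there are $(y,u)\in\operatorname{supp}w^0$ and $w':(X\setminus\{y\})\times V\to[0,\rho]$ such that:*

1. *$\operatorname{supp}w'\subseteq\operatorname{supp}w^0$;*
2. *$w'$ vanishes at all neighbours of $(y,u)$ and at all vertices with second coordinate $u$;*
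3. *$\Psi_{F-y}(w')\le(1+N^{-1/2})\Psi_F(w^0)$.*

The proof occupies the rest of this section.

### 3.1. The minimiser

Restrict $G$ and its parts to $\operatorname{supp}w^0$. Let $w$ minimise $\Psi_F$ among nonnegative functions on this set. A minimiser exists because $h$ is bounded below and tends to infinity.

Every $w_a$ is positive. Indeed, raising a zero coordinate to a small $t$ changes one $\phi_x$ by $t\log t+O(t)$ and the others by $O(t)$, which lowers $\Psi_F$.

Put $\pi_x=e^{\phi_x(w)}$ and $\Psi=\sum_x\pi_x\le\Psi_F(w^0)$. Give each $a\in V_x$ the price $\pi_a=\pi_x$, and use the notation of Section 2. Since the partial derivatives of $\Psi_F$ vanish at $w$,
$$\ell_a:=\log(\rho/w_a)=s\sum_{b\in G(a)}(1+\pi_b/\pi_a)w_b\ \ge\ s\,d(a).\tag{7}$$
In particular $w_a\le w_a(1+\ell_a)\le\rho$. Hence, for all $a$ and $x$,
$$w(G(a)\cap V_x)\le N^{-0.32},\qquad w(V_x)\le N^{0.01},\qquad w(G(a))\le N^{0.02}.\tag{8}$$

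For another nonnegative function $q$ on $V(G)$, write $\delta_x=\phi_x(q)-\phi_x(w)$. We have
$$\sum_x\pi_x\phi_x(q)=\sum_a\pi_ah(q_a)+s\sum_{ab\in E(G)}(\pi_a+\pi_b)q_aq_b.$$
Expand this around $w$. The linear terms cancel by (7), leaving
$$\sum_x\pi_x\delta_x=\sum_a\pi_aD(q_a,w_a)+s\sum_{ab\in E(G)}(\pi_a+\pi_b)(q_a-w_a)(q_b-w_b),\tag{9}$$
where $D(q,w)=q\log(q/w)-q+w$. Finally, put
$$\mathcal E(S)=\sum_{ab\in E(G[S])}(\pi_a+\pi_b)w_aw_b=\sum_{a\in S}\pi_aw_a\,w(G(a)\cap S),\qquad \mathcal E=\mathcal E(V(G)).$$

### 3.2. The minimiser is sparse

The constant in the next lemma does not depend on $s$.

**Lemma 5.** *Let $C_0=10^4$. The subgraph $G_0$ induced on $\{a:\ell_a\le3\log N\}$ is $(C_0+1)$-sparse.*

**Proof.** Let $R\ge2$, and let $A,B\subseteq V(G_0)$ satisfy $w(A),w(B)\le R$. If $C_0s\log R\ge3\log N$, then (7) gives $d(a)\le C_0\log R$ for all $a\in A$, and (1) follows. So assume $R^s\le N^{0.0003}$.

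We first suppose that
$$w((A\cup B)\cap V_x)\le N^{-0.1}\quad\text{for all }x,\tag{10}$$
and prove
$$e(A,B)\le C_0\tilde w(A)\log R+\tilde w(B)/R.\tag{11}$$
Let $A^*=\{a\in A:d(a,B)\ge C_0\log R\}$. Put $g(a)=m(a)d(a,B)$ and $g^*=g(A^*)$. If (11) fails, then $\tilde w(B)<Rg^*$. We show that this contradicts the minimality of $w$.

*A sparse subset.* Put $\theta=1/(8R^3)$. Start with
$$S=\{a\in A^*:g(a)\ge g^*w_a/(2R)\},$$
which has $g(S)\ge g^*/2$. While some $a\in S$ has $g(S\cap G(a))>\theta g(S)$, replace $S$ by $S\cap G(a)$. The chosen vertices, together with any vertex of the current set, form a clique. So there are at most $s-1$ replacements, and the final set satisfies $g(S)\ge\theta^{s-1}g^*/2$.

Put $\lambda=4R^2g^*/g(S)$. Then
$$1+\lambda\le\theta^{-s}\le R^{6s}\le N^{0.002}.\tag{12}$$
For $a\in S$ we have $\lambda w(S\cap G(a))\le\lambda(2R/g^*)\theta g(S)=1$. Hence $\lambda^2\mathcal E(S)\le\lambda\tilde w(S)$.

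*The first-order change.* Let $q=w-w\mathbf 1_B+\lambda w\mathbf 1_S$. The first sum on the right of (9) is at most
$$\tilde w(B)+\lambda\log(1+\lambda)\,\tilde w(S).$$
The second sum, without its factor $s$, is at most
$$\mathcal E(B)+\lambda^2\mathcal E(S)-\lambda e(S,B)\le R\tilde w(B)+\lambda\tilde w(S)-\lambda g(S).$$
Both bounds hold even if $S$ meets $B$. By (12), $\log(1+\lambda)+s\le8s\log R$. Since $S\subseteq A^*$, we have $\tilde w(S)\log R\le g(S)/C_0$. Therefore
$$\sum_x\pi_x\delta_x\le(1+sR)\tilde w(B)-\tfrac12s\lambda g(S)\le(R-sR^2)g^*\le-g^*.\tag{13}$$

*The error term.* Let $Z=S\cup B$, so $w(Z)\le2R$ and $\tilde w(Z)\le(R+1)g^*$. We have $q=w$ outside $Z$, and $0\le q\le(1+\lambda)w$ everywhere. For $a\in Z$,
$$|h(q_a)-h(w_a)|\le\ell_a|q_a-w_a|+D(q_a,w_a),\qquad s\,w(G(a))\le\ell_a\le3\log N.$$
Also $|q_aq_b-w_aw_b|\le(1+\lambda)^2w_aw_b$ for every edge $ab$. With (12), these bounds give
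$$|\delta_x|\le N^{0.01}\Big(w(Z\cap V_x)+\sum_{b\in Z}w_b\,w(G(b)\cap V_x)\Big).$$
By (8) and (10), $|\delta_x|\le N^{-0.08}$. By (7), $\tilde w(G(b))\le\pi_b\ell_b$, and so
$$\sum_x\pi_x|\delta_x|\le N^{0.01}(1+3\log N)\tilde w(Z)\le N^{0.02}g^*.$$
Since $e^\delta\le1+\delta+\delta^2$ for $|\delta|\le1$, (13) now gives
$$\Psi_F(q)-\Psi\le-g^*+N^{-0.06}g^*<0.$$
This contradiction proves (11) under the assumption (10).

*Removing the assumption.* Put $Y=A\cup B$, and call $x$ *heavy* if $w(Y\cap V_x)>N^{-0.1}$. There are at most $N^{0.1}w(Y)$ heavy $x$, and their prices sum to at most $N^{0.1}\tilde w(Y)$. By (8), the pairs with an endpoint in a heavy part contribute to $e(A,B)$ at most
$$2\sum_{a\in Y}\sum_{x\text{ heavy}}(\pi_a+\pi_x)w_aN^{-0.32}\le4N^{-0.22}w(Y)\tilde w(Y)\le\frac{\tilde w(A)+\tilde w(B)}R.$$
Apply (11) to $A$ and $B$ with the heavy parts removed, and add this contribution. As $1/R\le\log R$, we obtain (1) with $C=C_0+1$. ∎

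Let $C'$ be the constant given by Proposition 3 for $C=C_0+1$, and set $K=6C'+4$. Then $M_3(G_0)\le C'\mathcal E$.

For $a\notin V(G_0)$, (7) gives $w_ad(a)^2\le\rho e^{-\ell_a}\ell_a^2\le N^{-3}$. So the triangles not contained in $G_0$ have total $m$-value at most $N^{-2}\Psi$. Consequently
$$\sum_aw_a\,\mathcal E(G(a))\le6M_3(G)\le6C'\mathcal E+6N^{-2}\Psi.\tag{14}$$

### 3.3. Choosing the vertex

Let $W_x=w(V_x)$. By the hypothesis of Proposition 4 and the convexity of $h$,
$$-K\log N\ge\phi_x(w)\ge Nh(W_x/N)\ge-1-0.01\,W_x\log N.$$
Hence $W_x\ge K$ for every $x$.

Consider a vertex $a=(y,u)$ of $G$. Let $T_u$ be the set of vertices with second coordinate $u$, and put $Z_a=V_y\cup G(a)\cup T_u$. Let $q$ be zero on $Z_a$ and equal to $w$ elsewhere. Let $w'$ be the restriction of $q$ to the parts other than $V_y$. Then $w'$ satisfies conclusions 1 and 2, and
$$\Psi_{F-y}(w')=\sum_{x\ne y}\pi_xe^{\delta_x}.$$

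By (9), $\sum_x\pi_x\delta_x=\tilde w(Z_a)+s\mathcal E(Z_a)$. Since $\phi_y(q)=0$, (7) gives
$$\pi_y\delta_y=-\pi_y\phi_y(w)=\tilde w(V_y)+s\gamma_y,\qquad\text{where }\gamma_y=\sum_{b\in V_y}w_b\,\tilde w(G(b)).$$
Note that $\sum_y\gamma_y=\mathcal E$. Subtracting,
$$c(a):=\sum_{x\ne y}\pi_x\delta_x=\tilde w(Z_a\setminus V_y)+s\mathcal E(Z_a)-s\gamma_y.$$

By (7), the vertices of $T_u$ and all edges meeting them contribute at most $\sum_{b\in T_u}\pi_bw_b(1+\ell_b)\le\rho\Psi$ to this expression. By (8), the edges between $V_y$ and $G(a)$ contribute at most $sN^{-0.32}\sum_{b\in G(a)}(\pi_a+\pi_b)w_b$. Thus
$$c(a)\le\rho\Psi+2s\sum_{b\in G(a)}(\pi_a+\pi_b)w_b+s\mathcal E(G(a))-s\gamma_y.$$
Multiply by $w_a$ and sum over $a$. Using (14) and $W_y\ge K$, we get
$$\sum_aw_ac(a)\le\rho\Psi\sum_aw_a+s(4+6C'-K)\mathcal E+6sN^{-2}\Psi\le2\rho\Psi\sum_aw_a.$$
So we can choose $a$ with $c(a)\le2\rho\Psi$.

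It remains to bound $\delta_x$ for $x\ne y$. The set $Z_a\cap V_x$ has at most $N^{0.67}+1$ vertices, and each of their terms in $\phi_x(w)$ has absolute value at most $2\rho$. By (8), the remaining terms change in total by at most $sN^{-0.32}w(Z_a)\le3sN^{-0.30}$. Hence $|\delta_x|\le N^{-0.29}$, and
$$\Psi_{F-y}(w')\le\Psi+c(a)+N^{-0.58}\Psi\le(1+N^{-1/2})\Psi.$$
This proves Proposition 4. ∎

## 4. Proof of Theorem 2

Put $W=1000K$ and $C_1=10W^2$. By passing to an induced subgraph, assume that $\Gamma$ has exactly $N=\lceil C_1n^{3/2}/\log n\rceil$ vertices. Write $V=V(\Gamma)$, $\Delta=\Delta(\Gamma)$ and $s=\omega(\Gamma)$.

Let $F$ have at most $n$ vertices and at most $n$ edges. Every subgraph of $F$ has a vertex of degree at most $\sqrt{2n}$. So $F$ has an ordering in which each vertex has at most $\sqrt{2n}$ earlier neighbours.

If $s\ge\log n$, then $\Delta\le2n/\log n$. In this case $F$ embeds greedily in the complement of $\Gamma$, because $n+\Delta\sqrt{2n}<N$.

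Assume now that $s<\log n$. Then $s\Delta\le2n$, and $\Gamma$ satisfies the assumptions of Section 3.

If the initial potential is at most $N^{-K}/2$, Proposition 4 can be applied repeatedly. There are at most $N^{0.34}$ steps, so the potential at most doubles. By conclusions 1 and 2, the chosen pairs $(y,u)$ define an embedding into the complement of $\Gamma$, and they all lie in the initial support.

For $f,g:V\to[0,\infty)$, write
$$\mathcal H(f)=\sum_uh(f(u)),\qquad\langle f,g\rangle=\sum_u\sum_{v\in\Gamma(u)}f(u)g(v).$$
If the weights on $V_x$ are given by a function $f_x$, then $\phi_x=\mathcal H(f_x)+s\sum_{y\sim x}\langle f_x,f_y\rangle$.

Put $r=\lceil2\sqrt n\rceil$, and divide $V(F)$ into three sets:

* $X_1$, the vertices of degree greater than $\sqrt n$, so $|X_1|\le r$;
* $X_2$, the vertices of degree in $(\sqrt n/\log n,\sqrt n\,]$, so $|X_2|\le2\sqrt n\log n\le N^{0.34}$;
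* $X_3$, the remaining vertices.

**Embedding $X_1$.** Use Section 3 with the complete graph $K_{2r}$ in place of $F$, and with all weights equal to $W/N$. For every $x$,
$$\phi_x\le W\log W-0.01W\log N+2rs\Delta W^2/N\le-8K\log N,$$
because the third term is at most $\log n$. So the potential is at most $N^{-7K}$.

Apply Proposition 4 exactly $r$ times. This gives an independent set $I$ of $\Gamma$ of size $r$. The $r$ remaining parts carry functions $f_1,\dots,f_r:V\to[0,\rho]$. These vanish on $I$ and on all $\Gamma$-neighbours of $I$, and satisfy
$$\mathcal H(f_i)+s\sum_{j\ne i}\langle f_i,f_j\rangle\le-6K\log N.$$
Let $f$ be their average. Since $\mathcal H$ is convex and $s\langle f_i,f_i\rangle\le s\rho^2N\Delta\le1$,
$$\mathcal H(f)+sr\langle f,f\rangle\le-5K\log N.\tag{15}$$
Map $X_1$ injectively into $I$.

**Embedding $X_2$.** Use Section 3 with $F[X_2]$, giving every part the weights $f$. This graph has maximum degree at most $r$, so by (15) the potential is at most $N^{-4K}$. Repeated application of Proposition 4 embeds $F[X_2]$ in the complement of $\Gamma$, inside $\operatorname{supp}f$. Its image is disjoint from $I$ and has no $\Gamma$-edge to $I$.

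**Embedding $X_3$.** Embed these vertices greedily. At each step at most $n+\Delta\sqrt n/\log n<N$ images are forbidden. ∎

## 5. Proof of Theorem 1

Let $N=\lceil50C_1n^{3/2}/\log n\rceil$, and colour the triples of an $N$-set red and blue. Let $H_{\rm red}$ and $H_{\rm blue}$ be generalised hedgehogs with at most $n$ vertices. We find one of them in its own colour.

Put $k=\lceil n^{2/3}\rceil$. For a colour $c$, let $P^c_t$ be the graph of pairs that lie in fewer than $t$ triples of colour $c$.

We use an observation from [3] (see also [2, Lemma 4]): for $t\in\{k,n\}$, every vertex $u$ has degree less than $2t$ in $P_t^{\rm red}$ or in $P_t^{\rm blue}$. To see this, note that the two graphs are edge-disjoint. If $u$ had $2t$ neighbours in each, there would be $4t^2$ triples consisting of $u$ and one neighbour of each kind. Fewer than $2t^2$ of these are red and fewer than $2t^2$ are blue, which is impossible.

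Apply the pigeonhole principle, and exchange the names of the colours if necessary. We obtain a colour $c$ and a set $U_0$ of at least $N/4$ vertices, each having degree less than $2k$ in $P_k^{\rm red}$ and degree less than $2n$ in $P_n^c$.

### A reservoir

Call a pair *safe* if it is not in $P_k^{\rm red}$. Choose a set $Z$ by including each vertex independently with probability $1/2$. By Chernoff's inequality and a union bound, we can fix $Z$ so that:

* $U=U_0\setminus Z$ has at least $N/10$ vertices;
* every safe pair forms a red triple with at least $k/3$ vertices of $Z$.

So, as long as $Z$ is otherwise unused, any set of at most $k/3$ spikes whose bases are mapped to safe pairs can be embedded in red in $Z$.

Let $\Gamma=P_n^c[U]$, so that $\Delta(\Gamma)<2n$.

### A random embedding of the red body

Let $F$ be the body graph of $H_{\rm red}$. Suppose that $Y\subseteq U$ has at least $N/40$ vertices, and that a set $Q\subseteq V(F)$ with $|Q|\le\log n$ has already been mapped injectively into $U$.

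Order $V(F)\setminus Q$ so that each vertex has at most $\sqrt{2n}$ earlier neighbours in this set. Map these vertices in turn. Each is sent to a uniformly random unused vertex of $Y$ that forms safe pairs with the images of all its neighbours already mapped. At most $n+2k(\sqrt{2n}+\log n)\le N/80$ vertices are excluded at any step.

Call the resulting injection $\psi$, and put $\kappa=80/N$. Every edge of $F$ not contained in $Q$ is mapped to a safe pair. Each choice has conditional probability at most $\kappa$, so for distinct $x,y\notin Q$,
$$\Pr[\psi(x)=u]\le\kappa,\qquad\Pr[\psi(x)=u,\ \psi(y)=v]\le\kappa^2.\tag{16}$$

### Case 1: $c$ is red

Take $Y=U$ and $Q=\emptyset$. By (16), the expected number of spikes whose base is mapped to an edge of $\Gamma$ is at most
$$n\kappa^2\cdot2nN=O(\sqrt n\log n)<k/3.$$
Fix an outcome with at most $k/3$ such spikes, and embed them in $Z$. Every other base is mapped to a pair lying in at least $n$ red triples, so the remaining spikes can be embedded greedily. This gives a red $H_{\rm red}$.

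### Case 2: $c$ is blue

For distinct $u,v\in U$ with $\Gamma(u)\ne\emptyset$, let $\beta(u,v)$ be the proportion of $z\in\Gamma(u)$ for which $z=v$ or $uvz$ is blue. Put $\beta(u,v)=0$ in all other cases.

Each edge of $\Gamma$ lies in fewer than $n$ blue triples, so $\sum_v\beta(u,v)\le n$ for every $u$. Hence
$$U_1=\Big\{v\in U:\ \sum_u\beta(u,v)\le2n\Big\}$$
has at least $|U|/2\ge N/20$ vertices.

Let $s=\omega(\Gamma[U_1])$, and let $\Delta$ be a median of the degrees $|\Gamma(u)|$ over $u\in U_1$. Both of the sets
$$Y^-=\{u\in U_1:|\Gamma(u)|\le\Delta\},\qquad Y^+=\{u\in U_1:|\Gamma(u)|\ge\Delta\}$$
have at least $N/40$ vertices.

**Case 2a: $\Delta\min\{s,\log n\}\le2n$.** By Theorem 2, the complement of $\Gamma[Y^-]$ contains the body graph of $H_{\rm blue}$. Every base then lies in at least $n$ blue triples. Adding the spikes greedily gives a blue $H_{\rm blue}$.

**Case 2b: $\Delta\min\{s,\log n\}>2n$.** Let $Q$ be the set of body vertices of $H_{\rm red}$ that lie in more than $\Delta$ edges of $H_{\rm red}$. Then
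$$|Q|\le2n/\Delta<\min\{s,\log n\}.$$
Map $Q$ injectively into a clique of $\Gamma[U_1]$. Extend this to the random embedding $\psi$ of the body, with $Y=Y^+$.

Postpone the spikes whose base lies inside $Q$. For every other spike, fix a vertex of its base outside $Q$, and call it the *owner* of the spike. This choice is made independently of $\psi$.

A vertex $x\notin Q$ owns at most $\Delta\le|\Gamma(\psi(x))|$ spikes. Map them into $\Gamma(\psi(x))$ by a uniformly random injection. Given the embedding of the body, do this independently for different owners.

For $u\in Y^+$, put $P(u,v)=1/|\Gamma(u)|$ if $v\in\Gamma(u)$, and $P(u,v)=0$ otherwise. This is the distribution of the image of a spike whose owner is mapped to $u$. We have
$$\sum_vP(u,v)=1,\qquad\sum_{u\in Y^+}P(u,v)\le2n/\Delta\le\log n.\tag{17}$$

Consider a spike $z$ with base $xy$ and owner $x$. Say that $z$ *fails* if the images of $x,y,z$ do not form a red triple, or if $z$ has the same image as another vertex.

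The first event has probability $\mathbb E\,\beta(\psi(x),\psi(y))$. By (16), this is at most $\kappa^2Nn$ if $y\notin Q$. If $y\in Q$, it is at most $2\kappa n$, because $\psi(y)$ is a fixed vertex of $U_1$.

For the second event, note that $z$ never shares an image with $x$ or with another spike owned by $x$. By (16) and (17), the probability that it shares an image with a given other vertex is at most:

* $\kappa\log n$, for a vertex of $Q$;
* $\kappa^2\sum_{u,v}P(u,v)\le\kappa^2N$, for any other body vertex;
* $\kappa^2\sum_{u,u',v}P(u,v)P(u',v)\le\kappa^2N\log n$, for a spike with a different owner.

So each spike fails with probability $O(n\log n/N)$. The expected number of failed spikes is
$$O(n^2\log n/N)=O(\sqrt n\log^2n)<k/3.$$

Fix an outcome with at most $k/3$ failed spikes. Their bases are mapped to safe pairs, and all images so far lie in $U$, so they can be re-embedded in $Z$.

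Finally, the base of each postponed spike is mapped to an edge of $\Gamma$. Such a pair lies in at least $N-2-n\ge n$ red triples, so these spikes can be added greedily. This gives a red $H_{\rm red}$ and completes the proof of Theorem 1. ∎
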